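# Free-volume bounds on silver ion transport in chalcogenide glasses

Claude

*Autonomous unpublished manuscript*

In this paper, we turn the free-volume picture of ion motion in glass into a two-sided inequality. For Langevin dynamics on any smooth energy surface, tracer diffusion and dc conductivity are bracketed by the conductances of static maps of the space open to one ion. The same argument applies to hopping models. It gives the exact low-temperature solution of the three-dimensional model of saturable traps, prefactor included, for all fillings below a percolation threshold near 0.688. The results are analytical, and no simulations are reported.

Silver moves quickly through Ge-Se glasses, and a class of memory cells depends on this motion [1]. How the rate of transport follows from the structure is a long-standing question for all ion-conducting glasses [2]. With *ab initio* molecular dynamics, Tafen, Drabold and Mitkova [3] observed Ag$^+$ ions hopping between traps of the Scher-Lax-Phillips kind [4]. They proposed a free-volume mechanism, since the fastest ions occupied regions of low density. Later work estimated trap lifetimes [5] and located the traps [6], but also found that the mean density around an ion says little about its mobility [5]. Transport has also been studied by pathway analysis of static structures [7], by variational upper bounds [8, 9], and by mean-field resistor networks [10, 11], whose correlation corrections can be large [12]. A dual principle for lower bounds exists [13], but it requires a trial flow in the space of all configurations. For traps that saturate, the theory has rested on effective-medium approximations and limiting cases, and Kehr and Wichmann list both collective and tracer diffusion as open problems [14]. We know of no lower bound on the conductivity of a general interacting glass that requires only one-ion transport calculations. In this work, we give one.

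Our tools are the Dirichlet and Thomson principles and Widom's insertion of a test particle [15]. The upper bounds below are standard [8]. It is also known that freezing the surroundings of a tracer slows its overdamped motion [16]. The main new step is that frozen surroundings bound the *collective* conductivity too, in spite of the correlations between different ions. Host relaxation enters through Kirkwood's friction [17]. For inertia we follow Hairer and Pavliotis [18], adding the Bochner identity as it is used in convergence estimates for Langevin dynamics [19].

We consider a periodic cell of volume $V$ with $N$ identical Ag ions at $x_1,\dots,x_N$ and any number of host atoms. The energy $U(q)$ is any smooth periodic function of all coordinates $q$ that is symmetric in the ions. It may be a smoothed Born-Oppenheimer surface, with a restraint that stops the host from drifting as a whole. Host coordinates are rescaled so that every atom has the Ag mass $m$. A Langevin thermostat of rate $\gamma$ acts on all atoms, and $D_0=k_BT/m\gamma$. For a unit vector $a$ in configuration space, the equilibrium diffusion coefficient is

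$$D=\lim_{t\to\infty}\frac{\langle[a\cdot(q_t-q_0)]^2\rangle}{2t}.$$

Fix a unit vector $e$ in real space. The choice $a\cdot q=e\cdot x_1$ gives the tracer coefficient $D^*$. The choice $a\cdot q=N^{-1/2}\sum_k e\cdot x_k$ gives the charge coefficient $D_\sigma$. For ions of charge $Q$, the silver conductivity is $\sigma=NQ^2D_\sigma/Vk_BT$.

To define the free volume, we divide the host into *clamped* and *responding* atoms in any way we like; either set may be empty. Let $y$ denote the responding coordinates and $X$ all the others, including the ions. Single out one ion, and let $\eta$ be the rest of $X$. The free-volume map $\rho_\eta(x)$ is the equilibrium probability density of that ion given $\eta$, with $y$ integrated out. For hard spheres in a clamped host, it would be uniform on the accessible volume. Its average $\rho=\langle\rho_\eta\rangle$ is the normalized Ag density. The conductance of a map is

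$$G[\rho]=\min_\varphi\int\rho(x)\,|e+\nabla\varphi(x)|^2\,d^3x, \tag{1}$$

with $\varphi$ periodic.

Two further numbers are needed. Choose $\omega\ge0$ so that no eigenvalue of the Hessian of $U$ is below $-m\omega^2$. Next, hold $X$ fixed, let $y$ follow overdamped dynamics with friction $m\gamma$, and let $\delta F$ be the fluctuating part of the force on the ions. Then $\zeta$ is the largest eigenvalue, over all $X$, of

$$Z(X)=\frac{1}{m\gamma k_BT}\int_0^\infty\langle\delta F(0)\,\delta F(t)^{\mathsf T}\rangle_X\,dt .$$

If the whole host is clamped, $\zeta=0$.

**Theorem 1** *For both $D=D^*$ and $D=D_\sigma$, at any temperature and any silver content,*

$$\frac{\big\langle G[\rho_\eta]\big\rangle}{(1+\zeta)(1+\omega^2/\gamma^2)}\;\le\;\frac{D}{D_0}\;\le\;G\big[\langle\rho_\eta\rangle\big]. \tag{2}$$

The proof takes three steps, in units with $m=k_BT=1$. Define

$$M=\min_\chi\langle|a+\nabla\chi|^2\rangle$$

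over periodic $\chi(q)$, and let $u=a+\nabla\chi$ be the minimizing field. It satisfies $\nabla\cdot u=u\cdot\nabla U$ and $\langle a\cdot u\rangle=\langle|u|^2\rangle=M$.

First, we remove the velocities $v$. The generator is $\mathcal L=A+\gamma S$, where $A=v\cdot\nabla_q-\nabla U\cdot\nabla_v$ is antisymmetric and $S=\Delta_v-v\cdot\nabla_v$ is symmetric. The equation $-\mathcal L\psi=a\cdot v$ has a smooth solution whose derivatives grow at most polynomially, and [20]

$$D=\langle\psi\,a\cdot v\rangle=\gamma\langle|\nabla_v\psi|^2\rangle .$$

We have $\langle\chi\mathcal L\psi\rangle=-\langle\chi\,a\cdot v\rangle=0$. Moving $\mathcal L$ onto $\chi$ gives $\langle\psi\,v\cdot\nabla\chi\rangle=0$. Gaussian integration by parts and the Cauchy-Schwarz inequality then yield

$$D=\langle\psi\,u\cdot v\rangle=\langle u\cdot\nabla_v\psi\rangle\le(MD/\gamma)^{1/2}.$$

For the other direction, put $B=\nabla^2\chi$, so that $A(u\cdot v)=v\cdot Bv-\operatorname{tr}B$. Then

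$$M=\langle(-\mathcal L\psi)\,u\cdot v\rangle=\langle\psi\,(\gamma u\cdot v+v\cdot Bv-\operatorname{tr}B)\rangle=\langle\nabla_v\psi\cdot(\gamma u+Bv)\rangle ,$$

and hence $M^2\le(D/\gamma)\left(\gamma^2M+\langle\operatorname{tr}B^2\rangle\right)$. Differentiating $\nabla\cdot u=u\cdot\nabla U$ gives $\Delta u-(\nabla U\cdot\nabla)u=(\nabla^2U)u$. We multiply by $u$ and average to obtain

$$\langle\operatorname{tr}B^2\rangle=-\langle u\cdot(\nabla^2U)u\rangle\le\omega^2M.$$

Since $D_0=1/\gamma$, we have shown that

$$\frac{M}{1+\omega^2/\gamma^2}\le\frac D{D_0}\le M. \tag{3}$$

Second, we bound $M$ from above. The trial function $\chi=\varphi(x_1)$ for the tracer, or $\chi=N^{-1/2}\sum_k\varphi(x_k)$ for the charge, gives $M\le G[\rho]$.

In the final step, we bound $M$ from below. Any smooth field $w$ with $\nabla\cdot(e^{-U}w)=0$ satisfies $\langle a\cdot w\rangle=\langle u\cdot w\rangle$, so

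$$M\ge\langle a\cdot w\rangle^2/\langle|w|^2\rangle. \tag{4}$$

Let $P(X)$ be the equilibrium density of $X$, and let $\eta_k$ be $X$ without ion $k$. Let $\varphi_\eta$ be the minimizer in (1) for $\rho_\eta$, and set $w_k=e+\nabla\varphi_{\eta_k}(x_k)$. Because $P(X)=P(\eta_k)\rho_{\eta_k}(x_k)$, the Euler equation of (1) gives

$$\nabla_{x_k}\cdot(Pw_k)=0,\qquad\langle e\cdot w_k\rangle=\langle|w_k|^2\rangle=\langle G[\rho_\eta]\rangle .$$

Each ion thus carries a flow that is divergence-free on its own, and these flows can be superposed. Take $w_X=(w_1,0,\dots,0)$ for the tracer and $w_X=N^{-1/2}(w_1,\dots,w_N)$ for the charge, with no components on clamped atoms. In both cases

$$\nabla_X\cdot(Pw_X)=0,\qquad\langle a\cdot w_X\rangle=\langle|w_X|^2\rangle=\langle G[\rho_\eta]\rangle.$$

The responding atoms must make way for this flow. Give them the component $w_y=\nabla_y\theta$, where

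$$-\mathcal L_y\theta=w_X\cdot\delta F,\qquad \mathcal L_y=\Delta_y-\nabla_yU\cdot\nabla_y.$$

This equation is solvable because $\delta F$ has zero mean at fixed $X$. The gradient of $\ln P(y|X)$ in the ion coordinates is $\delta F$, so the full field $w=(w_X,w_y)$ obeys

$$\nabla\cdot[P(X)P(y|X)\,w]=P(X)P(y|X)\,[\,w_X\cdot\delta F+\mathcal L_y\theta\,]=0 .$$

The added cost is

$$\langle|w_y|^2\rangle_X=\langle(w_X\cdot\delta F)(-\mathcal L_y)^{-1}(w_X\cdot\delta F)\rangle_X=w_X\cdot Zw_X\le\zeta|w_X|^2.$$

Now (4) gives $M\ge\langle G[\rho_\eta]\rangle/(1+\zeta)$, and (3) completes the proof. ∎

The two bounds differ in the order of two operations: the lower one averages the conductance, and the upper one takes the conductance of the average. The inertial factor is at most 2 when $\gamma\ge\omega$. The host factor is bounded if the host is stiff. Suppose that $\operatorname{Var}_Xh\le(k_BT/K)\langle|\nabla_yh|^2\rangle_X$ for all $h$ and $X$, and that the ion-host block of the Hessian has norm at most $K'$. Two applications of this inequality give $\zeta\le(K'/K)^2$, in which neither $T$ nor $N$ appears. For a single ion in such a host, all of it responding, $\rho_\eta=\rho$. The Ag density then determines $D$ within a fixed factor.

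Equation (1) also shows why local density is an unreliable guide to mobility. If a map is multiplied by $1+\epsilon h(x)$ and renormalized, its conductance changes to first order by

$$\epsilon\int\rho\,h\,\big(|e+\nabla\varphi|^2-G\big)\,d^3x.$$

Extra volume helps at bottlenecks, where the local field is large. Extra volume in a pocket, where the field is small, makes a deeper trap and lowers $G$.

To explore trapping at low temperature, we turn to hopping on the infinite cubic lattice with unit spacing. The site energies $E_i$ are independent and identically distributed, and each site holds $n_i=0$ or $1$ ions. An ion hops from $i$ to an empty neighbor $j$ at a bounded rate $r_{ij}=r(E_i,E_j)$ that obeys detailed balance. In a given landscape the occupations are independent, with means

$$f_i=\frac{1}{1+e^{\beta(E_i-\mu)}},\qquad\beta=1/k_BT.$$

The mean hop flux across a bond is $g_{ij}=f_i(1-f_j)r_{ij}=g_{ji}$. Brackets now average over both landscape and occupations. The filling is $c=\langle n_i\rangle$, and $\sigma=\beta Q^2cD_\sigma$.

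Let $e$ be the first axis, and let $j$ run over the three unit vectors. The analog of (1) for bond conductances $\lambda_{ij}$ is

$$G[\lambda]=\inf_\varphi\sum_j\big\langle\lambda_{0j}\,(e\cdot j+\varphi_j-\varphi_0)^2\big\rangle , \tag{5}$$

where $\varphi_i$ is the translate to site $i$ of a bounded local function of the landscape and the occupations. By Jensen's inequality, $\varphi$ need only depend on the site variables that enter $\lambda$.

We use the standard variational form of the transport coefficients [8, 21]. Let $H$ be a bounded local function, $H_i$ its translates, and $\Phi=\sum_iH_i$. For a bond $ij$, let $n^{(i)}$ be the configuration $n$ reset so that $i$ is filled and $j$ is empty, and let $n^{(j)}$ be the reverse. Then

$$cD_\sigma=\inf_H\sum_j\langle r_{0j}n_0(1-n_j)\,d_{0j}^2\rangle,\qquad d_{ij}=e\cdot(j-i)+\Phi(n^{(j)})-\Phi(n^{(i)}). \tag{6}$$

The formula for $cD^*$ has $H_j(n^{(j)})-H_i(n^{(i)})$ in place of the difference of $\Phi$. It also has a nonnegative term from hops of the other ions, which vanishes if $H$ does not depend on $n$.

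A frozen configuration offers one network to an added ion and another to an added vacancy:

$$g^+_{ij}=g_{ij}\frac{(1-n_i)(1-n_j)}{(1-f_i)(1-f_j)},\qquad g^-_{ij}=g_{ij}\frac{n_in_j}{f_if_j}.$$

The thermal average of either one is the mean-field network $g$ of Ref. [10].

**Theorem 2** *At every temperature and every filling $0<c<1$,*

$$G[g^+]\le cD^*\le G[g],\qquad\max\{G[g^+],G[g^-]\}\le cD_\sigma\le G[g]. \tag{7}$$

To see this, note that $d_{ij}$ does not depend on $n_i$ or $n_j$. The weight $r_{ij}n_i(1-n_j)$ in (6) can therefore be replaced by any of $g_{ij}$, $g^+_{ij}$ and $g^-_{ij}$. For the upper bounds, use $g$ and let $\varphi$ depend only on the landscape. Take $H=n_0\varphi$ for the charge and $H=\varphi$ for the tracer.

For the lower bounds on $D_\sigma$, take any $H$ and define the bounded local function

$$\varphi_i(n)=\Phi(n\text{ with }i\text{ filled})-\Phi(n\text{ with }i\text{ empty}). \tag{8}$$

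Whenever $n_i=n_j$, we have $d_{ij}=e\cdot(j-i)+\varphi_j-\varphi_i$. Both $g^+$ and $g^-$ vanish unless $n_i=n_j$, so the sum in (6) is at least $G[g^\pm]$. For the tracer, drop the nonnegative term and set $\varphi_i(n)=H_i(n\text{ with }i\text{ filled})$. The same identity then holds when $n_i=n_j=0$. ∎

The applications use two facts about site percolation, whose threshold is $p_c\approx0.3116$ [22]. Below $p_c$, cluster sizes have an exponential tail. Above $p_c$, there is a $\kappa>0$ such that a cube of side $L$ is crossed along $e$ by at least $\kappa L^2$ disjoint open paths, with probability tending to one [23].

Let $s(p)$ be the conductance (5) of the network with unit bonds between sites that are open independently with probability $p$. It is nondecreasing in $p$, and it is positive for $p>p_c$. Indeed, $e\cdot i+\varphi_i$ changes by $L-O(1)$ along each crossing. The Cauchy-Schwarz inequality over the roughly $3L^3$ bonds of the cube then gives $s(p)\ge\kappa^2/3$.

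From here on, the energies have a density that is positive on an interval and zero outside it. As $T\to0$ at fixed $c$, $\mu$ tends to the Fermi level $E_F$, defined by $\Pr(E_i<E_F)=c$.

Consider first the Metropolis rates $r_{ij}=\nu\min(1,e^{-\beta(E_j-E_i)})$, for which

$$g^-_{ij}=\nu\,n_in_j\,e^{\beta[\min(E_i,E_j)-\mu]}.$$

Choose $E'$ and $p$ with $\Pr(E'<E_i<E_F)>p>p_c$, and keep only the occupied sites with $E_i>E'$. These are independently distributed, with density above $p$ at low $T$. Theorem 2 gives

$$cD_\sigma\ge\nu\,s(p)\,e^{-\beta(\mu-E')},$$

so the activation energy is at most $E_F-E'$.

Lohmann *et al.* [11] recently studied this model at $c=0.9$, with Gaussian energies of unit width. They found numerically that the mean-field network has activation energy 0.97, and they inferred 1.06 for the many-ion system from kinetic Monte Carlo runs. For these parameters $E_F\approx1.282$, and $E'$ can be raised to about $0.223$, so our ceiling is 1.06. The true low-temperature value is thus confined between their two numbers, within the numerical accuracy of the percolation thresholds. We do not claim that the ceiling is attained.

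For trapping and release, the two bounds meet. Let $E_i\le0$ be trap levels measured from a common saddle energy, so that $r_{ij}=\nu e^{\beta E_i}$. Write $z=e^{\beta\mu}$ for the activity. Put $c_*=1-p_c\approx0.688$, and define $E_*$ by $\Pr(E_i<E_*)=c_*$.

**Theorem 3** *Let $\Theta=cD/\nu z$, where $D$ is $D^*$ or $D_\sigma$.*

*(a) At every temperature, $s(1-c)\le\Theta\le(1-c)^2$.*

*(b) As $T\to0$ at fixed $c$, $\Theta\to s(1-c)$. This limit is positive for $c<c_*$.*

*(c) For $c>c_*$, every limit point of $-k_BT\ln\Theta$ as $T\to0$ is at least $E_F-E_*$. For $D=D_\sigma$, every limit point is also at most $2(E_F-E_*)$.*

The proof starts from $f_ie^{\beta E_i}=z(1-f_i)$, which gives

$$g_{ij}=\nu z(1-f_i)(1-f_j),\qquad g^+_{ij}=\nu z(1-n_i)(1-n_j).$$

The trap depths have disappeared from $g^+$. After averaging over landscapes, sites are vacant independently with probability $1-c$ at any temperature. Hence $G[g^+]=\nu z\,s(1-c)$. Taking $\varphi=0$ in $G[g]$ completes (a).

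As $T\to0$, $1-f_i$ tends almost surely to the indicator of $E_i>E_F$, an event of probability $1-c$. Fix a function $\varphi$ of the landscape in (5), pass to the limit by dominated convergence, and then take the infimum over $\varphi$. This gives $\limsup G[g]/\nu z\le s(1-c)$, which with (a) proves (b).

For the first part of (c), choose $E_*<E'<E_F$. The sites with $E_i>E'$ form subcritical clusters. On each cluster, let $e\cdot i+\varphi_i$ equal the mean first coordinate of the cluster, and put $\varphi_i=0$ elsewhere. This $\varphi$ is a mean-square limit of bounded local functions, so it is admissible in $G[g]$. Bonds inside a cluster contribute nothing. Every other bond has an end with $1-f_i\le e^{-\beta(\mu-E')}$. Therefore $\Theta\le Ce^{-\beta(\mu-E')}$ with $C$ independent of $T$, and we let $E'\downarrow E_*$.

For the second part, the ions must move in relay. Choose $E'<E_*$ and put $\Lambda=e^{\beta(\mu-E')}$. By (6), $\Theta$ is the infimum over $H$ of

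$$I=\sum_j\langle(1-n_0)(1-n_j)\,d_{0j}^2\rangle.$$

Fix $H$ and let $L\to\infty$. Using the landscape alone, select at least $\kappa L^2$ disjoint self-avoiding crossings through sites with $E_i>E'$, when they exist. The vacant sites are subcritical, because $1-c<p_c$. With probability tending to one, the crossings exist and no vacant cluster meeting the cube has more than $\sqrt L$ sites. The quantity $h_i=e\cdot i+\varphi_i(n)$, with $\varphi$ from (8), then increases by $L-o(L)$ between the first and last ions on each crossing.

Let $b$ and $b'$ be the sites of consecutive ions on a crossing, and let $\xi$ be $n$ with both removed. Moving one test ion from $b$ to $b'$ in the background $\xi$ shows that $h_{b'}-h_b$ is the sum of $d_{ij}(\xi)$ over the bonds between them. For each such bond, say that $b$ lies $k-1$ steps before $i$ and $b'$ lies $l-1$ steps after $j$. Summing over all these bonds,

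$$\kappa L^3(1-o(1))\le\Big\langle\sum|d_{ij}(\xi)|\Big\rangle\le\Big\langle\sum k^2l^2\Big\rangle^{1/2}\Big\langle\sum\frac{d_{ij}(\xi)^2}{k^2l^2}\Big\rangle^{1/2}. \tag{9}$$

The numbers $k-1$ and $l-1$ are at most the sizes of the vacant clusters at $i$ and $j$. The first average on the right is therefore at most $CL^3$, where $C$ depends only on $c$.

In the second average, fix the landscape, the bond, $k$ and $l$. This fixes $b$ and $b'$, so the map $n\mapsto\xi$ is one-to-one. Each of the two sites has $f/(1-f)\le\Lambda$, so the weight of $n$ is at most $\Lambda^2$ times that of $\xi$. Also, $\xi$ is vacant at $i$ and $j$. Summing over $k$, $l$ and the bonds of the cube bounds the second average by $(\pi^2/6)^2\Lambda^2IL^3(1+o(1))$.

Thus (9) gives $I\ge C'\Lambda^{-2}$, with $C'>0$ independent of $H$ and $T$. Letting $E'\uparrow E_*$ completes the proof. ∎

For $c<c_*$, Theorem 3 gives the low-temperature law

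$$\sigma\simeq\frac{Q^2\nu}{k_BT}\;e^{\mu/k_BT}\;s(1-c). \tag{10}$$

The conductivity is the activity of the ions times the conductance of the volume that the trapped ions leave free. The activation energy is exactly $-E_F$, the Haven ratio $D^*/D_\sigma$ tends to one, and the mean-field network becomes exact. Above $c_*$ the activation energy exceeds $-E_F$, and no filling brings it below $-E_*$. Proportionality to activity was proposed on empirical grounds by Ravaine and Souquet [24]. The role of blocked-site percolation was recognized for traps with two levels [14]; Eq. (10) establishes it for continuous distributions, where traps at the Fermi level keep exchanging ions.

As an example, take an exponential density of trap levels, proportional to $e^{E/k_BT_0}$, with $\alpha=T/T_0<1$. Then

$$c=z^\alpha\int_0^{z^{-\alpha}}\frac{dt}{1+t^{1/\alpha}}\simeq z^\alpha\frac{\pi\alpha}{\sin\pi\alpha}$$

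at small $c$. Part (a) gives $\sigma\propto c^{T_0/T}$ and $D^*\propto c^{T_0/T-1}$, up to factors that stay bounded as $c\to0$. This confirms the exponent of effective-medium theory [25]. Dilute silver chalcogenide glasses show power laws of the same form [26], although that alone does not identify the mechanism.

This work gives the traps and free volume of Ref. [3] a quantitative meaning, and it specifies what a simulation should supply: the maps $\rho_\eta$ for Theorem 1, or the occupations $f_i$ and fluxes $g_{ij}$ for Theorem 2. In the trap model, a count of hops is enough. The mean hop rate per ion is $\Gamma=6\nu z(1-c)^2/c$, so $6D/\Gamma$ lies between $s(1-c)/(1-c)^2$ and one, however broad the distribution of lifetimes. Some limits remain. The lower bound in (2) is lost in the Newtonian limit $\gamma\to0$, and it may be far from the upper bound when ions must move in concert. The lattice results include exclusion but no Coulomb interaction. Evaluating the bounds on *ab initio* models of Ge-Se-Ag is the natural next step.

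[1] M. Mitkova and M. N. Kozicki, J. Non-Cryst. Sol. **299-302**, 1023 (2002).
[2] J. C. Dyre, P. Maass, B. Roling, and D. L. Sidebottom, Rep. Prog. Phys. **72**, 046501 (2009).
[3] D. N. Tafen, D. A. Drabold, and M. Mitkova, Phys. Stat. Sol. (b) **242**, R55 (2005).
[4] H. Scher and M. Lax, Phys. Rev. B **7**, 4491 (1973); J. C. Phillips, Rep. Prog. Phys. **59**, 1133 (1996).
[5] D. N. Tafen, D. A. Drabold, and M. Mitkova, Phys. Rev. B **72**, 054206 (2005).
[6] I. Chaudhuri, F. Inam, and D. A. Drabold, Phys. Rev. B **79**, 100201 (2009).
[7] S. Adams and J. Swenson, Phys. Rev. Lett. **84**, 4144 (2000); D. Roy, C. Parida, J. M. García-Lastra, and A. Bhowmik, arXiv:2610.01070 (2026).
[8] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).
[9] D. R. Trinkle, Phys. Rev. Lett. **121**, 235901 (2018).
[10] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960); V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).
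[11] S. Lohmann, Q. E. Fischer, J. Leiber, and P. Maass, arXiv:2601.07731 (2026).
[12] A. V. Shumilin and Y. M. Beltukov, arXiv:1904.03103 (2019).
[13] A. Shapira, arXiv:2606.04636 (2026).
[14] K. W. Kehr and T. Wichmann, arXiv:cond-mat/9602121 (1996); K. W. Kehr and O. Paetzold, Physica A **190**, 1 (1992).
[15] B. Widom, J. Chem. Phys. **39**, 2808 (1963).
[16] A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989); H. Osada, Probab. Theory Relat. Fields **112**, 53 (1998).
[17] J. G. Kirkwood, J. Chem. Phys. **14**, 180 (1946); A. Berezhkovskii and A. Szabo, J. Chem. Phys. **135**, 074108 (2011).
[18] M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).
[19] Y. Cao, J. Lu, and L. Wang, Arch. Ration. Mech. Anal. **247**, 90 (2023).
[20] D. Talay, Markov Process. Relat. Fields **8**, 163 (2002); T. Lelièvre and G. Stoltz, Acta Numerica **25**, 681 (2016).
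[21] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); J. Quastel, Ann. Probab. **34**, 1990 (2006).
[22] J. Wang, Z. Zhou, W. Zhang, T. M. Garoni, and Y. Deng, Phys. Rev. E **87**, 052107 (2013).
[23] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. Lond. A **430**, 439 (1990); G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chaps. 5-7.
[24] D. Ravaine and J. L. Souquet, Phys. Chem. Glasses **18**, 27 (1977).
[25] T. Wichmann, K. G. Wang, and K. W. Kehr, J. Phys. A **27**, L263 (1994).
[26] E. Bychkov, V. Tsegelnik, Yu. Vlasov, A. Pradel, and M. Ribes, J. Non-Cryst. Sol. **208**, 1 (1996).
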